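\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}

\DeclarePairedDelimiter{\abs}{|}{|}
\DeclareMathOperator{\re}{Re}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\title[]{A short proof of the limit laws for the maximum protection number in simply generated trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Heuberger, Selkirk and Wagner showed that the maximum protection number of a simply generated tree follows a discrete double-exponential law if outdegree $1$ is allowed, and is concentrated on two values otherwise. We give a short, self-contained proof of their results, including the formula for the mean and the asymptotics of the lower tail. A vertex whose first child is a leaf has protection number $1$, whatever its other children are. Cutting off those other children shows that trees with bounded protection numbers satisfy the usual tree equation up to a small analytic perturbation. A single saddle point integral then settles both cases.
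\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simply generated trees}

Let $w_0=1,w_1,w_2,\ldots$ be nonnegative numbers with $w_j>0$ for some $j\ge2$, and put $\Phi(t)=\sum_j w_jt^j$. In the model of Meir and Moon~\cite{MM}, a rooted ordered tree with $n$ vertices is drawn with probability proportional to $\prod_v w_{\deg(v)}$, where $\deg(v)$ is the outdegree of $v$. As in~\cite{HSW}, we assume throughout that $\Phi(\tau)=\tau\Phi'(\tau)$ for some $\tau>0$ inside the disk of convergence of $\Phi$. We write
\[
\rho=\frac{\tau}{\Phi(\tau)},\qquad D=\gcd\{j\ge1\colon w_j>0\},\qquad r=\min\{j\ge1\colon w_j>0\}.
\]
Only sizes $n\equiv1\pmod D$ can occur, and $n$ is always restricted to these.

The numbers $p_j=w_j\tau^j/\Phi(\tau)$ form a probability distribution with mean $1$ and variance $\sigma^2>0$. Its generating function $f(y)=\sum_jp_jy^j$ has radius of convergence greater than $1$. Let $\T$ be the Bienaym\'e--Galton--Watson tree with this offspring distribution; it is almost surely finite. For a tree $t$ with $n$ vertices we have $\PP(\T=t)=\tau^{n-1}\Phi(\tau)^{-n}\prod_vw_{\deg(v)}$, so our random tree is $\T$ conditioned on $\abs{\T}=n$. See~\cite{Janson} for background.

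\subsection{Protection numbers in trees}

\begin{definition*}[Protection number]
Leaves have \emph{protection number} $0$. The protection number of any other vertex exceeds the smallest protection number among its children by $1$. We write $X_n$ for the largest protection number in the random tree with $n$ vertices.
\end{definition*}

Protected vertices were first counted by Cheon and Shapiro~\cite{CS}. For simply generated trees, the protection number of the root or of a random vertex is studied in~\cite{DJ,GGLS,MS}. Devroye, Goh and Zhao~\cite{DGZ} found that $X_n$ has order $\log n$ if $w_1\ne0$ and order $\log\log n$ if $w_1=0$.

The distribution of $X_n$ was determined by Heuberger, Selkirk and Wagner~\cite{HSW}. They reduce a system of $h+1$ functional equations to one equation by a contraction argument, continue its solution analytically to a slit domain uniformly in $h$, and locate the singularity through the Jacobian determinant of the system. They conclude with the scheme of Prodinger and Wagner~\cite{PW} and a variant of it.

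Kortchemski and Vetter~\cite{KV} recently obtained the limit law and the two-point concentration from a general Poisson approximation, which rests on the Chen--Stein method for random walk bridges and on a declumping theorem. Their result covers every critical offspring distribution in the domain of attraction of a stable law, a generality that we do not attempt. On the other hand, their theorem on $X_n$ contains neither the mean~\eqref{eq:mean} nor the formula~\eqref{eq:double} below. The exponent in~\eqref{eq:double} can be as large as a power of $n$, and an approximation in total variation does not detect probabilities this small.

\subsection{Statement of results}

We prove the two main theorems of~\cite{HSW} in full, with the same constants. These are expressed through the sequence
\[
\eta_0=\tau,\qquad \eta_{k+1}=\rho\bigl(\Phi(\eta_k)-1\bigr).
\]

\begin{theorem}[{\cite[Theorem 1.1]{HSW}}]\label{thm:one}
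Let $w_1\ne0$. Then $\zeta=\rho w_1$ is less than $1$, and $\lambda_1=\lim_{k\to\infty}\zeta^{-k}\eta_k$ exists and is positive. Put $d=1/\zeta$ and $\kappa=\lambda_1(1-\zeta)\zeta/\tau$. For $n\to\infty$ and $h=\log_d n+O(1)$,
\begin{equation}\label{eq:single}
\PP(X_n\le h)=\exp\bigl(-\kappa nd^{-h}\bigr)(1+o(1)).
\end{equation}
Furthermore,
\begin{equation}\label{eq:mean}
\EE X_n=\log_d n+\log_d\kappa+\frac{\gamma}{\log d}+\frac12+\psi_d\bigl(\log_d(\kappa n)\bigr)+O(n^{-1/3}),
\end{equation}
where $\gamma$ is Euler's constant and
\[
\psi_d(x)=-\frac1{\log d}\sum_{k\ne0}\Gamma\Bigl(-\frac{2k\pi i}{\log d}\Bigr)e^{2k\pi ix}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HSW}}]\label{thm:two}
Let $w_1=0$ and $\lambda_1=(\rho w_r)^{-1/(r-1)}$. Then $\mu=\lim_{k\to\infty}(\eta_k/\lambda_1)^{1/r^k}$ exists and lies in $(0,1)$. Put $d=\mu^{-r}$, $\kappa=w_r\lambda_1^r/\Phi(\tau)$ and $m_n=\log_r\log_dn$. Whenever $n\to\infty$ and $h\to\infty$, and in particular for $h=m_n+O(1)$,
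\begin{equation}\label{eq:double}
\PP(X_n\le h)=\exp\bigl(-\kappa nd^{-r^h}(1+o(1))+o(1)\bigr).
\end{equation}
Let $h_n=\lfloor m_n\rfloor$ if the fractional part $\{m_n\}$ is at most $\frac12$, and $h_n=\lceil m_n\rceil$ otherwise. Then $\PP(X_n\in\{h_n,h_n+1\})\to1$. For fixed $a>0$, we have $\PP(X_n=\lceil m_n\rceil)\to1$ along those $n$ with $\{m_n\}\in[a,1-a]$.
\end{theorem}

In~\cite{HSW}, the error term in~\eqref{eq:mean} is $o(1)$, and~\eqref{eq:double} is stated for $h=m_n+O(1)$. The improvements take no extra work. Our only analytic tool is the following statement, proved in Section~\ref{sec:analysis}, on how the tree equation $G=xf(G)$ reacts to a perturbation.

\begin{theorem}\label{thm:perturb}
Fix $R>1$ below the radius of convergence of $f$. Let $B(x,y)=\sum b_{k,m}x^ky^m$ have real coefficients, with $b_{k,m}=0$ unless $k\ge1$ and $k+m\equiv1\pmod D$. Suppose that $B$ converges and satisfies $\abs{B}\le\beta$ for $\abs x,\abs y<R$. Let $G$ be analytic at $0$, with $G(0)=0$ and
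\[
G(x)=xf(G(x))-B(x,G(x)).
\]
If $\beta$ is small enough and $n\equiv1\pmod D$ is large enough, then
\[
[x^n]G(x)=\frac{D}{\sigma\sqrt{2\pi n^3}}\exp\bigl(-nB(1,1)+O(n\beta^2+n^{-1/2})\bigr).
\]
The two thresholds and the implied constant depend only on $f$ and $R$.
\end{theorem}

The plan of working with a single equation close to the tree equation comes from~\cite{HSW}. The simplification is that a decomposition of the tree (Section~\ref{sec:core}) yields such an equation directly, and that $B(1,1)$ is then a probability which can be estimated in a few lines. No analytic continuation of $G$, singularity analysis or Poisson approximation is needed.

The other ingredients are classical. Subtracting a forbidden subtree from the tree equation is a device of Flajolet, Sipala and Steyaert~\cite{FSS}. Lemma~\ref{lem:integral} follows the usual contour proof of Lagrange inversion (see~\cite{Sokal}), and the integral is evaluated by the saddle point method for large powers~\cite[Chapter VIII]{FS}. The asymptotics of $\eta_k$ are those of~\cite[Lemmata 4.3 and 5.5]{HSW}; we repeat the short arguments.

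\section{Preliminaries}

\subsection{The protection number of the root}

Let $q_k$ be the probability that the root of $\T$ has protection number at least $k$. Then $q_0=1$ and $q_{k+1}=f(q_k)-p_0$, as in~\cite{DJ}, so $q_k=\eta_k/\tau$. From $q_{k+1}=\sum_{j\ge r}p_jq_k^j$ we read off
\begin{equation}\label{eq:q}
0<q_{k+1}\le(1-p_0)q_k\qquad\text{and}\qquad q_{k+1}=p_rq_k^r\bigl(1+O(q_k)\bigr).
\end{equation}
In particular, $q_k$ decreases to $0$ at least geometrically.

\subsection{The core of a tree}\label{sec:core}

\begin{definition*}[Core]
Whenever the first child of a vertex is a leaf, call all its other children \emph{masked}. Deleting the masked vertices and their descendants leaves the \emph{core} of the tree. The masked children of core vertices are the \emph{exits}. Their positions are recorded as part of the core, but they do not count as core vertices.
\end{definition*}

\begin{figure}[ht]
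\centering
\begin{tikzpicture}[scale=0.6,v/.style={circle,draw,inner sep=2.5pt}]
\node[v] (o) at (0,0) {2};
\node[v] (a) at (-3,-1.3) {1};
\node[v] (b) at (3,-1.3) {2};
\node[v] (a1) at (-5,-2.8) {0};
\node[v] (b1) at (3,-2.8) {1};
\node[v] (b2) at (1.8,-4.3) {0};
\draw (o)--(a) (a)--(a1) (o)--(b) (b)--(b1) (b1)--(b2);
\draw[dashed] (a)--(-3,-2.8) (a)--(-1,-2.8) (b1)--(4.2,-4.1);
\draw[fill=gray!20] (-3,-2.8)--(-3.6,-3.9)--(-2.4,-3.9)--cycle;
\draw[fill=gray!20] (-1,-2.8)--(-1.6,-3.9)--(-0.4,-3.9)--cycle;
\draw[fill=gray!20] (4.2,-4.1)--(3.6,-5.2)--(4.8,-5.2)--cycle;
\end{tikzpicture}
\caption{A core with six vertices and three exits. The protection numbers shown do not depend on the shaded trees.}
\label{fig:core}
\end{figure}

Figure~\ref{fig:core} shows an example. Cores have two basic properties.
\begin{enumerate}[label=C\arabic*.,ref=C\arabic*]
\item\label{C1} The trees with a given core are obtained by placing an arbitrary tree at each exit. Hence, given the core of $\T$, the trees at its exits are independent copies of $\T$.
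\item\label{C2} The core determines the protection numbers of its vertices. Indeed, a core vertex either has a leaf as its first child, and thus protection number $1$, or has all its children in the core.
\end{enumerate}
Let $V$ be the number of core vertices of $\T$, let $W$ be the number of exits, and put $N=V+W$. Although $\T$ is critical, its core is subcritical.

\begin{lemma}\label{lem:tail}
There is an $R>1$, below the radius of convergence of $f$, such that $\EE R^{3N}<\infty$.
\end{lemma}

\begin{proof}
Put $g(y)=(f(y)-p_0)/y$, so that $g(1)=1-p_0$ and $g'(1)=p_0$. For $x\ge1$, let $C_m=\EE[x^N;\,1\le\operatorname{height}(\T)\le m]$. We have $C_0=0$. Distinguishing whether or not the first child of the root is a leaf gives $C_{m+1}\le\Theta(x,C_m)$, where
\[
\Theta(x,u)=p_0x^2g(x)+xu\,g(p_0x+u).
\]
At $u=1-p_0$, the function $\Theta(1,u)$ has value $u$ and derivative $1-p_0^2<1$. So $\Theta(1,u)<u$ for some slightly larger $u$, and by continuity $\Theta(x,u)\le u$ for this $u$ and some $x>1$ close to $1$. By induction, $C_m\le u$ for all $m$. Hence $\EE x^N\le p_0x+u$, and we take $R=x^{1/3}$.
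\end{proof}

\subsection{A single functional equation}

Fix $h\ge0$. Call a vertex \emph{bad} if its protection number exceeds $h$, and call a tree \emph{good} if it has no bad vertex. Let $A_h$ be the event that the root is the one and only bad vertex in the core of $\T$. By~\ref{C2}, this event depends only on the core. Define
\[
G_h(x)=\EE\bigl[x^{\abs{\T}};\,\T\text{ is good}\bigr],\qquad
B_h(x,y)=\EE\bigl[x^Vy^W;\,A_h\bigr],\qquad
\varepsilon_h=B_h(1,1)=\PP(A_h).
\]

\begin{lemma}\label{lem:equation}
For $\abs x<1$, we have $G_h(x)=xf(G_h(x))-B_h(x,G_h(x))$. For $\abs x,\abs y\le R$, we have $B_h(x,y)=O(\varepsilon_h^{2/3})$, uniformly in $h$.
\end{lemma}

\begin{proof}
The series $xf(G_h(x))$ enumerates the trees all of whose branches at the root are good. Such a tree is either good, or its root is its only bad vertex. The latter means that the core satisfies $A_h$ and that every exit carries a good tree. By~\ref{C1}, these trees contribute $B_h(x,G_h(x))$. For the bound, H\"older's inequality gives
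\[
\abs{B_h(x,y)}\le\EE[R^N;A_h]\le\varepsilon_h^{2/3}\bigl(\EE R^{3N}\bigr)^{1/3}.\qedhere
\]
\end{proof}

Two inequalities will suffice to estimate $\varepsilon_h$.

\begin{lemma}\label{lem:bounds}
Let $z_{h,k}$ be the probability that the root of $\T$ has protection number exactly $k$ and the core has no bad vertex. Then
\[
\varepsilon_h\le q_{h+1}-q_{h+2}\qquad\text{and}\qquad z_{h,k}\ge q_k-q_{k+1}-q_{h+1}\,\EE V,
\]
where $\EE V$ is finite.
\end{lemma}

\begin{proof}
On $A_h$, the root is bad, while its first child lies in the core and is therefore not bad. So the root has protection number exactly $h+1$.

Whether a vertex $v$ lies in the core depends only on the outdegrees of the vertices before $v$ in depth-first order. Given that it does, the subtree rooted at $v$ is thus a copy of $\T$. The expected number of bad core vertices is therefore $q_{h+1}\EE V$, which gives the second inequality. Finally, $\EE V<\infty$ by Lemma~\ref{lem:tail}.
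\end{proof}

\section{Analysis of the functional equation}\label{sec:analysis}

In this section we prove Theorem~\ref{thm:perturb}. All constants depend only on $f$ and $R$, and $\beta$ is taken as small as necessary. Put
\[
Q(x,y)=y-xf(y)+B(x,y),\qquad c_n(y)=-[x^{n-1}]\frac{Q_x(x,y)}{Q(x,y)}\qquad(0<\abs y<R),
\]
where subscripts on $Q$ and $B$ denote partial derivatives. The coefficient is well defined because $Q(0,y)=y$.

\subsection{An integral formula}

\begin{lemma}\label{lem:integral}
For $0<s<R$ and $n\equiv1\pmod D$,
\[
n[x^n]G(x)=\frac D{2\pi}\int_{-\pi/D}^{\pi/D}c_n(se^{i\theta})\,se^{i\theta}\,d\theta.
\]
\end{lemma}

\begin{proof}
Since $Q(0,y)=y$, Rouch\'e's theorem shows that for small $x$ the function $y\mapsto Q(x,y)$ has exactly one zero in $\abs y\le s$, counted with multiplicity. This zero is $G(x)$, and the residue of $-Q_x/Q$ there is $-Q_x/Q_y=G'(x)$. Extracting the coefficient of $x^{n-1}$ from the residue theorem gives
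\[
n[x^n]G(x)=\frac1{2\pi i}\oint_{\abs y=s}c_n(y)\,dy.
\]
For $\omega=e^{2\pi i/D}$ we have $Q(\omega x,\omega y)=\omega Q(x,y)$, so $c_n(\omega y)=\omega^{-n}c_n(y)=\omega^{-1}c_n(y)$. Thus the circle splits into $D$ arcs with equal contributions.
\end{proof}

\subsection{Location of the pole}

Apart from the term $B$, the function $Q$ is linear in $x$. For $y=e^t$ near $1$, this linear part vanishes at $x=e^{-K(t)}$, where
\[
K(t)=\log f(e^t)-t=\tfrac12\sigma^2t^2+O(t^3).
\]
Fix $R_1\in(1,R)$. Then fix $\delta\in(0,\pi/D)$ so small that on the disk $\abs t\le3\delta$ the function $K$ is analytic and
\[
\abs{e^t}<R,\qquad\abs{e^{-K(t)}}<R_1,\qquad\re K''(t)>\sigma^2/2.
\]

\begin{lemma}\label{lem:pole}
There are a constant $R_2\in(1,R_1)$ and an analytic function $L$ on $\abs t<3\delta$, real for real $t$, such that
\begin{equation}\label{eq:L}
L(t)=K(t)+O(\beta),\qquad L(0)=-B(1,1)+O(\beta^2),
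\end{equation}
and
\begin{align}
c_n(e^t)&=e^{nL(t)}+O(R_2^{-n})&&\text{for }\abs t<3\delta,\label{eq:near}\\
c_n(se^{i\theta})&=O(R_2^{-n})&&\text{for }1/R_2\le s\le R_2,\ \delta\le\abs\theta\le\pi/D.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
Cauchy's estimate gives $B_x=O(\beta)$ for $\abs x\le R_1$ and $\abs y<R$, so $Q_x$ is bounded there.

Let $\abs t<3\delta$. On the circle $\abs x=R_1$, the function $e^t-xf(e^t)$ is uniformly bounded away from $0$, and hence so is $Q(x,e^t)$. By Rouch\'e's theorem, $Q(x,e^t)$ has exactly one zero $\xi(t)$ inside this circle. Being unique and simple, it is analytic in $t$ and real for real $t$. The equation $Q(\xi(t),e^t)=0$ says that $\xi(t)=e^{-L(t)}$, where
\[
L(t)=K(t)-\log\bigl(1+e^{-t}B(\xi(t),e^t)\bigr)=K(t)+O(\beta).
\]
In particular $\xi(0)=1+O(\beta)$, so $B(\xi(0),1)=B(1,1)+O(\beta^2)$, and~\eqref{eq:L} follows. Now write $c_n(e^t)$ as a Cauchy integral and move the contour out to $\abs x=R_1$. We pass one simple pole, at which $Q_x/Q$ has residue $1$, and obtain $c_n(e^t)=\xi(t)^{-n}+O(R_1^{-n})$. This implies~\eqref{eq:near}.

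For $\delta\le\abs\theta\le\pi/D$ we have $\abs{f(e^{i\theta})}<1$, by the definition of $D$ and because $p_0>0$. So $y-xf(y)\ne0$ for $y=e^{i\theta}$ and $\abs x\le1$. By compactness, there is an $R_2\in(1,R_1)$ such that $y-xf(y)$ is bounded away from $0$ for $\abs x\le R_2$ and all $y=se^{i\theta}$ as in~\eqref{eq:far}. The same then holds for $Q$, and Cauchy's estimate gives~\eqref{eq:far}.
\end{proof}

\subsection{The saddle point}

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
By~\eqref{eq:L} and Cauchy's estimate, $L'-K'$ and $L''-K''$ are $O(\beta)$ for $\abs t\le2\delta$. Thus $\re L''\ge\sigma^2/2$ on this disk, and $L'(0)=O(\beta)$. It follows that $L'$ has a real zero $t_0=O(\beta)$, and that
\begin{equation}\label{eq:saddle}
L(t_0)=L(0)+O(\beta^2)=-B(1,1)+O(\beta^2).
\end{equation}
For real $\theta$ with $\abs\theta\le\delta$, Taylor's formula gives
\[
\Lambda(\theta)\coloneqq L(t_0+i\theta)-L(t_0)=-\int_0^\theta(\theta-u)L''(t_0+iu)\,du.
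\]
Hence $\Lambda(\theta)=-\sigma^2\theta^2/2+O((\beta+\abs\theta)\theta^2)$ and $\re\Lambda(\theta)\le-\sigma^2\theta^2/4$. Since $\abs{e^a-e^b}\le\abs{a-b}\max(\abs{e^a},\abs{e^b})$, we get
\[
e^{n\Lambda(\theta)}e^{t_0+i\theta}=e^{-n\sigma^2\theta^2/2}+O\bigl((\beta+\abs\theta)(1+n\theta^2)e^{-n\sigma^2\theta^2/4}\bigr).
\]
The integral of this over $[-\delta,\delta]$ is $\sqrt{2\pi/(n\sigma^2)}\,(1+O(\beta+n^{-1/2}))$. So Lemmata~\ref{lem:integral} and~\ref{lem:pole} with $s=e^{t_0}$ yield
\[
n[x^n]G(x)=\frac{De^{nL(t_0)}}{\sigma\sqrt{2\pi n}}\bigl(1+O(\beta+n^{-1/2})\bigr)+O(R_2^{-n}).
\]
As $L(t_0)=O(\beta)$, the last term can be absorbed into the relative error. The theorem now follows from~\eqref{eq:saddle} and the inequality $\beta\le n\beta^2+1/n$.
\end{proof}

Taking $B=0$ recovers the classical formula
\begin{equation}\label{eq:size}
\PP(\abs{\T}=n)=\frac D{\sigma\sqrt{2\pi n^3}}\bigl(1+O(n^{-1/2})\bigr).
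\end{equation}
Taking $B=B_h$ gives the estimate behind both main theorems.

\begin{proposition}\label{prop:main}
Uniformly for all sufficiently large $h$ and $n$,
\[
\PP(X_n\le h)=\exp\bigl(-n\varepsilon_h+O(n\varepsilon_h^{4/3}+n^{-1/2})\bigr).
\]
\end{proposition}

\begin{proof}
We have $V\ge1$, and $V+W-1$ is the sum of the outdegrees in $\T$ of the core vertices, hence a multiple of $D$. Moreover, $\varepsilon_h\le q_{h+1}\to0$. By Lemma~\ref{lem:equation}, Theorem~\ref{thm:perturb} therefore applies to $G_h$ with $\beta=O(\varepsilon_h^{2/3})$. Divide $[x^n]G_h(x)$ by~\eqref{eq:size}.
\end{proof}

\section{The exponential case: \texorpdfstring{$w_1\ne0$}{w1 not 0}}

Here $r=D=1$ and $\zeta=\rho w_1=p_1<1$.

\subsection{Asymptotics of the perturbation}

\begin{lemma}\label{lem:exp}
The limit $\lambda_1$ exists and is positive, and $\varepsilon_h=\kappa\zeta^h(1+O(\zeta^{h/2}))$.
\end{lemma}

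\begin{proof}
By~\eqref{eq:q}, $\zeta^{-k}q_k=\prod_{j<k}(1+O(q_j))$ converges to a positive limit, which is $\lambda_1/\tau$. In particular $q_j=O(\zeta^j)$, so the tail of the product is $1+O(\zeta^k)$. Consequently,
\[
q_k-q_{k+1}=\kappa\zeta^{k-1}\bigl(1+O(\zeta^k)\bigr),
\]
and Lemma~\ref{lem:bounds} gives the upper bound on $\varepsilon_h$.

For the lower bound, let $k=\lfloor h/2\rfloor$. The event $A_h$ occurs if $\T$ begins with a chain of $h+1-k$ vertices of outdegree $1$, followed by a tree whose root has protection number $k$ and whose core has no bad vertex. By Lemma~\ref{lem:bounds},
\[
\varepsilon_h\ge\zeta^{h+1-k}z_{h,k}\ge\zeta^{h+1-k}\bigl(q_k-q_{k+1}-O(\zeta^h)\bigr)=\kappa\zeta^h\bigl(1+O(\zeta^{h/2})\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

Put $\nu_h=\kappa n\zeta^h$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:exp}, there is an $h_0$ such that
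\begin{equation}\label{eq:uniform}
\PP(X_n\le h)=\exp\bigl(-\nu_h(1+O(\zeta^{h/3}))+O(n^{-1/2})\bigr)
\end{equation}
for $h\ge h_0$ and large $n$. This proves~\eqref{eq:single}. We enlarge $h_0$ so that the term $O(\zeta^{h/3})$ has absolute value at most $\frac12$.

For the mean, we compare $\EE X_n=\sum_{h\ge0}\PP(X_n>h)$ with $\sum_{h\ge0}(1-e^{-\nu_h})$ term by term.
\begin{itemize}
\item For $h<h_0$, both $\PP(X_n\le h)\le\PP(X_n\le h_0)$ and $e^{-\nu_h}$ are exponentially small in $n$.
\item For $h_0\le h\le3\log_dn$, we use~\eqref{eq:uniform} and $\zeta^h=\nu_h/(\kappa n)$ to get
\[
\PP(X_n\le h)-e^{-\nu_h}=O\bigl(n^{-1/3}\nu_h^{4/3}e^{-\nu_h/2}+n^{-1/2}\bigr).
\]
The $\nu_h$ form a geometric progression with ratio $\zeta$, so $\sum_h\nu_h^{4/3}e^{-\nu_h/2}$ is bounded in $n$. These differences therefore add up to $O(n^{-1/3})$.
\item For $h>3\log_dn$, note that the $j$th vertex of $\T$ in depth-first order, given that it exists, is bad with probability $q_{h+1}$. With~\eqref{eq:size}, this gives
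\[
\PP(X_n>h)\le\frac{nq_{h+1}}{\PP(\abs{\T}=n)}=O(n^{5/2}\zeta^h).
\]
Also $1-e^{-\nu_h}\le\nu_h$, so this range contributes $O(n^{-1/2})$ to either sum.
\end{itemize}
Hence $\EE X_n=S(\kappa n)+O(n^{-1/3})$, where $S(z)=\sum_{h\ge0}(1-e^{-zd^{-h}})$.

This is a standard harmonic sum~\cite{FGD}. The Mellin transform of $1-e^{-z}$ is $-\Gamma(s)$ for $-1<\re s<0$, so
\[
S(z)=\frac1{2\pi i}\int_{\re s=-1/2}\frac{\Gamma(s)z^{-s}}{d^s-1}\,ds.
\]
Since $\Gamma$ decays exponentially in vertical strips, we may move the line to $\re s=1$, where the integral is $O(1/z)$. The double pole at $0$ contributes $\log_dz+\gamma/\log d+\frac12$. The simple poles at $2k\pi i/\log d$, $k\ne0$, together contribute $\psi_d(\log_dz)$. This proves~\eqref{eq:mean}.\qed

\section{The double-exponential case: \texorpdfstring{$w_1=0$}{w1 is 0}}

Now $r\ge2$. From $\rho w_r\lambda_1^{r-1}=1$ and $p_r=\rho w_r\tau^{r-1}$ we obtain $\kappa=\lambda_1/\tau$ and $p_r\kappa^{r-1}=1$.

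\subsection{Asymptotics of the perturbation}

\begin{lemma}\label{lem:double}
The limit $\mu$ exists and lies in $(0,1)$, and $\varepsilon_h\sim\kappa d^{-r^h}$.
\end{lemma}

\begin{proof}
Put $u_k=\log(q_k/\kappa)=\log(\eta_k/\lambda_1)$. By~\eqref{eq:q}, $u_{k+1}=ru_k+O(q_k)$. So $r^{-k}u_k$ converges to a finite limit $\log\mu$, and
\[
u_k-r^k\log\mu=O\Bigl(\sum_{j\ge k}r^{k-j-1}q_j\Bigr)=O(q_k).
\]
As $u_k\to-\infty$, we must have $\mu<1$. It follows that $q_{h+1}\sim\kappa\mu^{r^{h+1}}=\kappa d^{-r^h}$.

It remains to show that $\varepsilon_h\sim q_{h+1}$. For $h\ge1$, the event $A_h$ occurs if the root has $r$ children, each of which has protection number $h$ and is the root of a tree with no bad vertex in its core. Since $q_{h+1}=o(q_h)$, Lemma~\ref{lem:bounds} and~\eqref{eq:q} give
\[
q_{h+1}\ge\varepsilon_h\ge p_rz_{h,h}^r\ge p_rq_h^r(1-o(1))=q_{h+1}(1-o(1)).\qedhere
\]
\end{proof}

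\subsection{Proof of Theorem~\ref{thm:two}}

Formula~\eqref{eq:double} follows at once from Proposition~\ref{prop:main} and Lemma~\ref{lem:double}. Next, observe that $nd^{-r^h}=n^{1-r^{h-m_n}}$. For fixed $a>0$ and $h=m_n+O(1)$, formula~\eqref{eq:double} therefore shows that
\[
\PP(X_n\le h)\to0\quad\text{if }h\le m_n-a,\qquad\PP(X_n\le h)\to1\quad\text{if }h\ge m_n+a.
\]
We always have $h_n-1\le m_n-\frac12$ and $h_n+1\ge m_n+\frac12$, so $\PP(X_n\in\{h_n,h_n+1\})\to1$. If $\{m_n\}\in[a,1-a]$, then $\lfloor m_n\rfloor\le m_n-a$ and $\lceil m_n\rceil\ge m_n+a$, so $\PP(X_n=\lceil m_n\rceil)\to1$.\qed

\begin{thebibliography}{99}

\bibitem{CS} G.-S. Cheon and L. W. Shapiro, \emph{Protected points in ordered trees}, Appl. Math. Lett. \textbf{21} (2008), 516--520.

\bibitem{DGZ} L. Devroye, M. K. Goh and R. Y. Zhao, \emph{On the peel number and the leaf-height of Galton--Watson trees}, Combin. Probab. Comput. \textbf{32} (2023); arXiv:2106.14389.

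\bibitem{DJ} L. Devroye and S. Janson, \emph{Protected nodes and fringe subtrees in some random trees}, Electron. Commun. Probab. \textbf{19} (2014), no.~6, 1--10.

\bibitem{FGD} P. Flajolet, X. Gourdon and P. Dumas, \emph{Mellin transforms and asymptotics: harmonic sums}, Theoret. Comput. Sci. \textbf{144} (1995), 3--58.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{FSS} P. Flajolet, P. Sipala and J.-M. Steyaert, \emph{Analytic variations on the common subexpression problem}, Automata, Languages and Programming, Lecture Notes in Comput. Sci. \textbf{443}, Springer, 1990, 220--234.

\bibitem{GGLS} B. Gittenberger, Z. Go{\l}\k{e}biewski, I. Larcher and M. Sulkowska, \emph{Protection numbers in simply generated trees and P\'olya trees}, arXiv:1904.03519.

\bibitem{HSW} C. Heuberger, S. J. Selkirk and S. Wagner, \emph{The distribution of the maximum protection number in simply generated trees}, Combin. Probab. Comput. \textbf{33} (2024); arXiv:2305.09427. Numbering refers to the arXiv version.

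\bibitem{Janson} S. Janson, \emph{Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation}, Probab. Surv. \textbf{9} (2012), 103--252.

\bibitem{KV} I. Kortchemski and L. Vetter, \emph{Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping}, arXiv:2607.22291 (2026).

\bibitem{MS} V. J. Maci\'a and B. Stufler, \emph{Uniform integrability of the distance to the nearest leaf in random trees}, arXiv:2606.15339 (2026).

\bibitem{MM} A. Meir and J. W. Moon, \emph{On the altitude of nodes in random trees}, Canad. J. Math. \textbf{30} (1978), 997--1015.

\bibitem{PW} H. Prodinger and S. Wagner, \emph{Bootstrapping and double-exponential limit laws}, Discrete Math. Theor. Comput. Sci. \textbf{17} (2015), 123--144.

\bibitem{Sokal} A. D. Sokal, \emph{A ridiculously simple and explicit implicit function theorem}, arXiv:0902.0069 (2009).

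\end{thebibliography}

\end{document}
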